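\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}\newcommand{\cM}{\mathcal M}
\newcommand{\Fap}{\mathcal F_{\mathrm{ap}}}
\newcommand{\fc}{\mathfrak c}\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}\newcommand{\fD}{\mathfrak D}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
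\newcommand{\C}{\mathbb C}\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\operatorname{sp}}\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}\newcommand{\tU}{\tilde U}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Non-abelian factors of distal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,T)$ be a minimal system. We study the $C^*$-algebras $\cA$ with
$$C^*_r(\Z)\subset\cA\subset C(X)\rtimes_r\Z .$$
For an irrational rotation, Amrutam, Glasner and Glasner classified them by ideal functions. We prove three results.
(1) For every minimal system, the closed ideal functions are parametrized by an equivalence relation on the dual circle together with factors of the suspension flow and modules over them.
(2) For a distal system, ideal functions classify all the algebras $\cA$ if and only if the system is uniquely ergodic and its measurable eigenfunctions are continuous. This gives a complete list for every minimal nilsystem.
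(3) For a non-trivial weakly mixing system they never classify all of them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T$ be a minimal homeomorphism of a compact metric space $X$, and write $Tf=f\circ T$. The crossed product $\cC=C(X)\rtimes_r\Z$ is generated by $C(X)$ and a unitary $u$ with $ufu^*=Tf$. We identify $\cD=C^*_r(\Z)=C^*(u)$ with $C(S^1)$, where $S^1=\R/2\pi\Z$ and $u=e^{it}$. Let $\fA$ be the lattice of \emph{intermediate} $C^*$-algebras $\cD\subset\cA\subset\cC$.

A factor $X\to Y$ gives the intermediate algebra $C(Y)\rtimes_r\Z$. Amrutam, Glasner and Glasner \cite{AGG} regard all members of $\fA$ as non-commutative factors of $X$, and their main theorem lists them when $T$ is an irrational rotation of the circle. Each one is then spanned by products of an eigenfunction with an element of $\cD$. We extend this classification to distal systems, whose eigenfunctions need not span $C(X)$, and we determine exactly for which distal systems it holds.

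An \emph{ideal function} is a map $\fc$ from $C(X)$ to the closed ideals of $\cD$, with $\fc(1)=\cD$. Let $\fD$ be the set of these maps, ordered pointwise. Define $\Phi:\fD\to\fA$ and $\Psi:\fA\to\fD$ by
$$\Phi(\fc)=C^*\big(f\eta \mid f\in C(X),\ \eta\in\fc(f)\big),\qquad \Psi(\cA)(f)=\{\eta\in\cD\mid f\eta\in\cA\}.$$
These are the maps of \cite{AGG}, with $f$ no longer required to be an eigenfunction. Call $\fc$ \emph{closed} if $\fc=\Psi\Phi(\fc)$, and let $\fC$ be the set of closed ideal functions. Put $\cA^\circ=\Phi\Psi(\cA)$. The system is \emph{perfect} if $\cA=\cA^\circ$ for all $\cA\in\fA$.

To describe $\fC$ we need some notation. Let $Z$ be the maximal equicontinuous factor of $X$ and $\Lambda\subset S^1$ the group of continuous eigenvalues. Normalize the eigenfunctions, $T\chi_\lambda=e^{i\lambda}\chi_\lambda$, to equal $1$ at a fixed point of $X$. A tilde over a subset of $S^1$ denotes its preimage in $\R$, and real numbers are read modulo $2\pi$ when used as points of $S^1$. The algebra of continuous functions on the suspension of $X$, with its flow, is
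$$\cF=\{F:\R\to C(X)\text{ continuous}\mid F(r+1)=TF(r)\},\qquad S_rF=F(\,\cdot+r).$$
We write $\Sp F\subset\R$ for the spectrum of $F$ under this flow. The eigenfunctions $\tilde\chi_\theta(r)=e^{i\theta r}\chi_\theta$, $\theta\in\tilde\Lambda$, have as closed span the algebra $\Fap$ of $C(Z)$-valued elements of $\cF$. Put $e=\tilde\chi_{2\pi}$.

\begin{definition}\label{def:datum}
A \emph{datum} is a triple $(\cR,U,M)$ with the following properties.
\begin{enumerate}[(D1)]
\item $\cR$ is an equivalence relation on $S^1$ whose classes lie in cosets of $\Lambda$, and every set $O_\lambda=\{s\mid (s+\lambda,s)\in\cR\}$ is open. The set $U\subset S^1$ is open and is a union of $\cR$-classes.
\item $M$ is a locally constant map from $\tU\times\tU$ to the closed $S$-invariant subspaces of $\cF$, and
$$1\in M(s,s),\quad M(t,s)^*=M(s,t),\quad M(t,s)M(s,s')\subset M(t,s'),\quad M(t+2\pi,s)=eM(t,s).$$
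\item For $s,t\in\tU$ we have $(t,s)\in\cR$ if and only if $t-s\in\tilde\Lambda$ and $\tilde\chi_{t-s}\in M(t,s)$.
\item For each $s\in\tU$ there is $t\in\tU$ with $M(t,s)\not\subset\Fap$.
\end{enumerate}
A function $F\in\cF$ with compact spectrum is \emph{allowed at} $s$ in either of two cases:
\begin{itemize}
\item $s\in\tU$, and for all $t\in s+\Sp F$ we have $t\in\tU$ and $F\in M(t,s)$;
\item $F$ is a multiple of some $\tilde\chi_\theta$ with $(s+\theta,s)\in\cR$.
\end{itemize}
This condition is open and $2\pi$-periodic in $s$. Let $\cA(\cR,U,M)$ be the closed span of the products $F(0)\psi$, where $\psi\in\cD$ and $F$ is allowed at every point of $\supp\psi$.
\end{definition}

Thus each component of $U$ carries a factor $M(s,s)$ of the suspension flow, and the spaces $M(t,s)$ are modules linking these factors.

\begin{theorem}[Main theorem]\label{thm:main}
Let $(X,T)$ be a minimal system.
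\begin{enumerate}
\item The maps $\Phi,\Psi$ form a monotone Galois connection between $\fD$ and $\fA$.
\item The intermediate algebras with $\cA=\cA^\circ$ are exactly the spaces $\cA(\cR,U,M)$. The assignment $(\cR,U,M)\mapsto\Psi(\cA(\cR,U,M))$ is a bijection from the set of data onto $\fC$.
\item If $(X,T)$ is distal, then it is perfect if and only if it is uniquely ergodic and every measurable eigenfunction agrees almost everywhere with a continuous one.
\item For the distal systems satisfying these two conditions, $\Phi:\fC\to\fA$ is a lattice isomorphism, and every intermediate algebra equals $\cA(\cR,U,M)$ for exactly one datum.
\end{enumerate}
\end{theorem}

If $X=Z$, condition (D4) forces $U=\emptyset$. For the circle rotation by $\alpha$, the sets $S^1\setminus O_{n\alpha}$ form the set function of \cite{AGG}. The conditions $\mathtt{Cif}1$ and $\mathtt{Cif}2$ of that paper say that $\cR$ is symmetric and transitive, so we recover its main theorem.

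Minimal nilsystems of any step, and their inverse limits, are distal and uniquely ergodic and have only continuous eigenfunctions \cite{HK}. Part (4) therefore covers Heisenberg nilrotations and the skew product $(x,y)\mapsto(x+\alpha,y+x)$. Each of the two conditions in (3) can fail for a minimal skew product on the $2$-torus; see \cite{F61} and \cite[Example 6.1]{GHSY}. Here is an application.

\begin{cor}\label{cor:simple}
Let $X$ be perfect, for instance a minimal nilsystem. A simple intermediate algebra either lies in $C(Z)\rtimes_r\Z$ or equals $C(Y)\rtimes_r\Z$ for a factor $Y$ of $X$.
\end{cor}

One might hope that the two conditions in (3) make every minimal system perfect. This is false.

\begin{theorem}\label{thm:obstruction}
A perfect minimal system is uniquely ergodic, its measurable eigenfunctions are continuous, and it has no non-trivial weakly mixing factor.
\end{theorem}

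We do not decide perfectness for the non-distal systems that pass these three tests, such as Sturmian systems.

The main difficulty is the sufficiency in (3). Averaging under conjugation by $u$, the device used in \cite{AGG}, only finds the part of $\cA$ over $Z$. We show that if an element of $\cA$ has any other component at a point $s\in S^1$, then $\cA$ is locally invariant under the dual action near $s$. The argument descends the Furstenberg--Zimmer tower to a compact extension of $Z$, and then uses the connectedness of arcs of $S^1$. A spectral synthesis property of distal systems controls the remaining points. That property is what fails under weak mixing.

The closest earlier work besides \cite{AGG} is that of Brown, Exel, Fuller, Pitts and Reznikoff \cite[Corollary 5.8]{BEFPR}. Since $C(Z)\rtimes_r\Z=C(S^1)\rtimes_r\Lambda$, it settles all equicontinuous systems. That result and its extension by Kennedy and Ursu \cite{KU} concern algebras generated by normalizers of the small algebra, which eigenfunctions supply only when $X=Z$. Suzuki \cite{Suz} treats the algebras that contain the crossed product of a free factor. For non-amenable groups there are results of a different nature, stating that all intermediate algebras come from factors; see \cite{AGG2} and, for von Neumann algebras of distal actions, \cite{CF}.

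\section{Notation and preliminaries}

\subsection{The crossed product}
Let $\gamma$ be the dual action of $S^1$. It fixes $C(X)$, and $\gamma_\tau(\phi)=\phi(\,\cdot+\tau)$ for $\phi\in\cD$. The canonical expectation onto $C(X)$ is $\E=\int\gamma_\tau\,d\tau$, with Haar measure normalized. The Fej\'er means of $b\in\cC$ are finite linear combinations of the elements $\E(bu^{-l})u^l$. They have norm at most $\|b\|$ and converge to $b$.

Fix an invariant probability measure $\mu$; it has full support. Let $\E_\mu:\cC\to\cD$ be the faithful expectation $f\phi\mapsto\mu(f)\phi$. For $t\in S^1$ let $\pi_t$ be the representation on $L^2(\mu)$ in which $C(X)$ acts by multiplication and $\pi_t(u)=e^{it}T$. Put $\hat b(t)=\pi_t(b)1$. The function $\hat b:S^1\to L^2(\mu)$ is continuous and determines $b$, and
\begin{equation}\label{eq:hat}
\widehat{f\psi}(t)=\psi(t)f,\qquad \|\hat b(t)\|^2=\E_\mu(b^*b)(t),\qquad \pi_t(b)\chi_\lambda=\chi_\lambda\,\hat b(t+\lambda).
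\end{equation}

\subsection{Spectra}
For $k\in C_c^\infty(\R)$ write $k(\theta)=\int\check k(r)e^{i\theta r}dr$ and put $k(S)=\int\check k(r)S_r\,dr$. The spectrum $\Sp F$ is the smallest closed set such that $k(S)F=0$ whenever $\supp k$ misses it. We call the functions $k(S)F$ \emph{pieces} of $F$.

We use the following standard facts \cite{Arv}. A function with compact spectrum is a finite sum of pieces whose spectra have arbitrarily small diameter. Such functions are dense in every closed invariant subspace, and they satisfy $\Sp\bar F=-\Sp F$ and $\Sp FG\subset\Sp F+\Sp G$. A function with finite spectrum is a sum of eigenfunctions. For a closed invariant subspace $N$, let $\Sp N$ be the closure of the union of the spectra of its elements. Let $N(\Omega)$ be the set of its elements with compact spectrum contained in $\Omega$.

Let $F$ have compact spectrum. For smooth $\phi=\sum\phi_nu^n$ we have
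\begin{equation}\label{eq:expand}
\phi F(r)\psi=\sum_n\phi_n\,(S_nF)(r)\,u^n\psi .
\end{equation}
Applying $b\mapsto\hat b(t)$, and then approximating, we get for all $\phi,\psi\in\cD$
\begin{equation}\label{eq:support}
\phi F(r)\psi=0\quad\text{if }\supp\phi\text{ misses }\supp\psi+\Sp F .
\end{equation}
Define a bounded map $L_k:C(X)\to\cF$ by $L_kf(r)=\sum_n\check k(n-r)T^nf$. Then $\Sp L_kf\subset\supp k$. By Poisson summation, $L_kf(0)=f$ if $\sum_mk(\,\cdot+2\pi m)=1$, and
\begin{equation}\label{eq:poisson}
L_k(F(0))=\sum_{m\in\Z}k(S)(e^mF).
\end{equation}

\subsection{A basic lemma}
For $\cA\in\fA$ and $t\in S^1$, let $V_t$ be the space of those $f\in C(X)$ such that $f\eta\in\cA$ for some $\eta\in\cD$ with $\eta(t)\ne0$.

\begin{lemma}\label{lem:basic}
The algebra $\cA^\circ$ is the closed linear span of the products $f\eta$ that lie in $\cA$. It is also the closure of the set of $y\in\cA$ such that $\gamma_\tau(y)\in\cA$ for all sufficiently small $\tau$.
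\end{lemma}
\begin{proof}
The latter set is a $*$-algebra. If $f\eta\in\cA$, it contains $f\eta'$ for every $\eta'$ compactly supported in $\{\eta\ne0\}$. So its closure contains $\cA^\circ$.

Conversely, suppose $\gamma_\tau(y)\in\cA$ for $|\tau|<\rho$. Let $\psi=\psi\psi'$, where $\psi'$ is supported in an arc of length less than $\rho$, and put $f_l=\E(y\psi u^{-l})$. Then
$$f_l\psi'=\int\gamma_\tau(y)\,\gamma_\tau(\psi u^{-l})\,\psi'\,d\tau\in\cA,$$
because the integrand vanishes for $|\tau|\ge\rho$. By Fej\'er's theorem $y\psi=y\psi\psi'$ is in the closed span of the products $f_lu^l\psi'\in\cA$. A partition of unity finishes the proof.
\end{proof}

\section{The main theorem: closed ideal functions}\label{sec:closed}

In this section $X$ is any minimal system, and $F,G,H$ denote elements of $\cF$ with compact spectrum.

\subsection{Full algebras}
Let $R\subset\cF$ be an invariant unital $C^*$-subalgebra and $0\ne H\in R$. Since the suspension flow is minimal, some finite sum $\sum|S_{r_i}H|^2$ is invertible. Hence
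\begin{equation}\label{eq:unit}
1=\sum_iB_i\,S_{r_i}H\qquad\text{with }B_i\in R .
\end{equation}
In particular, if $F\ne0$ then $F\,S_rH\ne0$ for some $r$. It follows that $\Sp R$ is a closed subgroup of $\R$. Call $R$ \emph{full} if $\Sp R=\R$.

\begin{lemma}\label{lem:gen}
Let $R$ be full, $N\subset\cF$ a closed invariant $R$-module and $\Omega\subset\R$ a non-empty open set. Then $N(\Omega)$ generates $N$ as a closed $R$-module. For every $\delta>0$, the set $R((-\delta,\delta))$ generates $R$ as a $C^*$-algebra.
\end{lemma}
\begin{proof}
The algebra $R'$ generated by $R((-\delta,\delta))$ is full. If $F\in N$ has spectrum of small enough diameter, there is $0\ne H\in R'$ with $\Sp F+\Sp H\subset\Omega$. By \eqref{eq:unit} for $R'$, the function $F$ lies in the span of $R'N(\Omega)$. This proves the first claim. Taking $N=R$ and $\Omega=(-\delta,\delta)$ gives $R=R'$.
\end{proof}

\subsection{Valid functions}
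Fix $\cA\in\fA$. For an open set $J\subset\R$, let $\cV(J)$ consist of those $B\in\cF$ such that $B(r)\psi\in\cA$ for all $r$ and all $\psi$ supported in the image of $J$. It is a closed invariant subspace, contains $1$, and is stable under multiplication by $e^{\pm1}$. A function is \emph{valid at} $s$ if it lies in $\cV(J)$ for some $J\ni s$, and \emph{valid on} a set if it is valid at each point of the set. By partitions of unity, $\cV(J)$ consists of the functions valid on $J$. If $f\in V_s$ then $L_kf$ is valid at $s$, so $V_s=\{F(0)\mid F\text{ valid at }s\}$.

We have two rules.
\begin{enumerate}[(V1)]
\item If $F$ is valid at $s$ and $G$ is valid on $s+\Sp F$, then $GF$ is valid at $s$.
\item If $F$ is valid on $t-\Sp F$, then $\bar F$ is valid at $t$.
\end{enumerate}
Indeed, \eqref{eq:support} gives $G(r)F(r)\psi=(G(r)\phi)(F(r)\psi)$ if $\phi=1$ near $\supp\psi+\Sp F$. It also gives $\bar F(r)\phi=(F(r)\psi)^*\phi$ if $\psi=1$ near $\supp\phi-\Sp F$.

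Let $J,J'$ be open intervals. A \emph{step from $J$ to $J'$} is a function $F$ that is valid at some $s\in J$ with $s+\Sp F\subset J'$. A closed invariant subspace $N$ \emph{leads from $J$ to $J'$} if every $F\in N$ is valid at \emph{every} $s\in J$ with $s+\Sp F\subset J'$. If $J'=J$, we say that $N$ is \emph{adapted to} $J$. To check this property it suffices to show, for each $k$ and each $B$ in a set with dense span in $N$, that $k(S)B$ is valid on $\{s\in J\mid s+\supp k\subset J'\}$.

\begin{lemma}\label{lem:paths}
\begin{enumerate}[(a)]
\item Suppose that the invariant unital $C^*$-algebra $R$ is generated by functions $G$ with $\Sp G\subset(-\delta,\delta)$ such that $G$ and $\bar G$ are valid on the $2\delta$-neighbourhood of $J$. Then $R$ is adapted to $J$.
\item Let $R$ be full and adapted to both $J$ and $J'$. The closed invariant $R$-module generated by a step from $J$ to $J'$ leads from $J$ to $J'$.
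\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider a product $B=G_1\cdots G_n$ of such functions, and let $s\in J$ with $s+\supp k\subset J$. After splitting the factors, we may assume that their spectra have diameter less than $\delta/n$. If $k(S)B\ne0$, there are $\theta_i\in\Sp G_i$ with $\theta=\sum\theta_i\in\supp k$.

Reorder the factors so that all partial sums of the $\theta_i$ lie within $\delta$ of the segment from $0$ to $\theta$. This is the one-dimensional Steinitz lemma: take a non-negative term if the current sum is at most $\theta$, and a negative term otherwise. Then $s+\Sp(G_1\cdots G_j)$ lies in the $2\delta$-neighbourhood of $J$ for every $j$. By (V1), $B$ is valid at $s$, and so is $k(S)B$.

(b) Let $F$ be valid at $s_1\in J$, with $s_1+\Sp F\subset J'$. Fix $k$ and $s_0\in J$ with $s_0+\supp k\subset J'$. Choose $\eps$ so that the $2\eps$-neighbourhoods of $s_0$ and $s_1$ lie in $J$, and $F$ is valid on the second of them. Require also that the $5\eps$-neighbourhoods of $s_1+\Sp F$ and $s_0+\supp k$ lie in $J'$.

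By Lemma \ref{lem:gen}, the module is the closed span of products $GF'H$ of the following kind. The function $F'$ is a translate of a piece of $F$, and $G,H\in R$. The spectra of $G$ and $F'$ have diameter less than $\eps$, and $\Sp H$ lies within $\eps$ of $s_1-s_0$.

Let $|s-s_0|<\eps$. Then $H$ is valid at $s$ and $F'$ is valid on $s+\Sp H$. So $F'H$ is valid at $s$, and $s+\Sp F'H\subset J'$. If $k(S)(GF'H)\ne0$, the set $s+\Sp H+\Sp F'+\Sp G$ meets $s+\supp k$. Its diameter is less than $4\eps$, so it lies in $J'$. Hence $G$ is valid on $s+\Sp F'H$, and $GF'H$ is valid at $s$. It follows that $k(S)$ maps the module into $\cV((s_0-\eps,s_0+\eps))$.
\end{proof}

Call $s\in\R$ \emph{active} if $\Sp\cV(J)$ has an accumulation point for some open $J\ni s$. The active points form an open periodic set.

\begin{lemma}\label{lem:local}
To each component $C$ of the active set belongs a full algebra $R_C$, adapted to $C$, with the following property. For $s\in C$ and all small $\eps$, the set $R_C((-\eps,\eps))$ consists of the functions that are valid at $s$ and have spectrum in $(-\eps,\eps)$.
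\end{lemma}
\begin{proof}
Let $s$ be active and write $J_c=(s-c\delta,s+c\delta)$. Choose $\delta$ so that $\Sp\cV(J_{10})$ accumulates at some $\theta_0$. Consider the products $\bar F_1F_2$, where $F_1,F_2\in\cV(J_{10})$ have spectra within $\delta/2$ of $\theta_0$. They and their conjugates are valid on $J_9$, by (V1) and (V2). By Lemma \ref{lem:paths}(a) they generate an algebra $R_0$ adapted to $J_7$. Taking $F_1,F_2$ with disjoint spectra close to $\theta_0$, and using \eqref{eq:unit}, we see that $\Sp R_0$ accumulates at $0$. So $R_0$ is full.

Put $J=J_{1/2}$. By Lemma \ref{lem:paths}(b), every step from $J$ to $J$ is valid on $J_6$, so its conjugate is valid on $J_5$. These steps generate an algebra $R$ that is adapted to $J$, by Lemma \ref{lem:paths}(a). It contains $R_0((-\delta/2,\delta/2))$, so it is full. It has the property in the statement at every point of $J$.

By Lemma \ref{lem:gen}, that property at a single point determines a full algebra. Thus $R$ depends locally constantly on $s$, and is a single algebra $R_C$ along $C$. By compactness, for each compact subset of $C$ there is $\eps>0$ such that $R_C((-\eps,\eps))$ is valid on it. Lemmas \ref{lem:gen} and \ref{lem:paths}(a) now show that $R_C$ is adapted to $C$.
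\end{proof}

\begin{lemma}\label{lem:prop}
Let $F$ be valid at a point $s$ of a component $C$, and let $\theta\in\Sp F$. Then $t=s+\theta$ is active, and its component $C'$ satisfies $R_{C'}=R_C$.
\end{lemma}
\begin{proof}
Choose $\eps$ so that $F$ and $R_C((-\eps,\eps))$ are valid on $(s-3\eps,s+3\eps)$. Let $F'$ be a piece of $F$ whose spectrum contains $\theta$ and lies within $\eps$ of it. Let $G\in R_C((-\eps,\eps))$. By (V2) and two applications of (V1), the function $S_rF'\cdot G\cdot\overline{S_rF'}=|S_rF'|^2G$ is valid on $(t-\eps,t+\eps)$. Non-zero functions of this form have spectra arbitrarily close to any given point of $(-\eps,\eps)$. So $t$ is active.

If $\Sp F'$ is close enough to $\theta$ and $\Sp G$ to $0$, then $|S_rF'|^2G$ and $|S_rF'|^2$ lie in $R_{C'}$ for all $r$. A finite sum of the latter functions is invertible, so $G\in R_{C'}$. By Lemma \ref{lem:gen}, $R_C\subset R_{C'}$. The same argument for $\overline{F'}$ at $t$ gives equality.
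\end{proof}

\subsection{The datum of an intermediate algebra}
For components $C,C'$ of the active set, let $M(C',C)$ be the closed $R_C$-module generated by the steps from $C$ to $C'$. If it is non-zero, then $R_C=R_{C'}$ by Lemma \ref{lem:prop}. It leads from $C$ to $C'$, by Lemma \ref{lem:paths}(b). We also denote it by $M(t,s)$, for $t\in C'$ and $s\in C$.

By Lemma \ref{lem:gen}, this module is generated by its elements with spectrum close to $t-s$, and these are valid near $s$. Applying (V1) and (V2) to such generators gives the product rule and the adjoint rule in (D2). The other two rules in (D2) are immediate.

Let $\tU$ be the union of the components $C$ for which some $M(C',C)$ is not contained in $\Fap$. If $M(C',C)\ne0$ and $C'\not\subset\tU$, then $C\not\subset\tU$. To see this, take $0\ne H\in M(C,C')\subset\Fap$. For $B\in M(C'',C)$, all the products $B\,S_rH$ lie in $M(C'',C')\subset\Fap$. So $B\in\Fap$, by \eqref{eq:unit} for $\Fap$. Consequently no non-zero step joins $\tU$ to its complement.

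Finally, declare $(s+\lambda,s)\in\cR$ if $\chi_\lambda\in V_s$. This is an equivalence relation by (V1) and (V2). Restricting $M$ to $\tU\times\tU$, we obtain a datum $(\cR,U,M)$ that depends only on $\Psi(\cA)$.

\begin{prop}\label{prop:forward}
For this datum, $\cA^\circ=\cA(\cR,U,M)$.
\end{prop}
\begin{proof}
Allowed functions are valid, which gives one inclusion. For the other, let $F$ be valid at $s$. By Lemma \ref{lem:basic}, it suffices to show that $F(0)\psi\in\cA(\cR,U,M)$ for all $\psi$ supported near $s$.

If $s\in\tU$, then by Lemma \ref{lem:prop} the function $F$ is a finite sum of steps into components of $\tU$. These are allowed near $s$. If $s\notin\tU$, then $F\in\Fap$. Indeed, $\Sp F$ is finite when $s$ is inactive, and otherwise $F$ is a sum of steps that lie in $\Fap$. So $F$ is in the closed span of the eigenfunctions belonging to any space $\cV(J)$ that contains $F$. These are allowed on $J$.
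\end{proof}

\subsection{The algebra of a datum}

\begin{prop}\label{prop:backward}
Let $(\cR,U,M)$ be any datum. Then $\cA=\cA(\cR,U,M)$ is an intermediate algebra, and its datum is $(\cR,U,M)$.
\end{prop}
\begin{proof}
At points of $\tU$, the second case in the definition of allowed functions is included in the first, by (D1) and (D3). It follows from (D1) and (D2) that allowed functions obey (V1) and (V2). Their pieces and translates are allowed too. By \eqref{eq:expand}, $\cA$ is a $\cD$-bimodule, and it contains $\cD$.

Consider a product $G(0)\phi F(0)\psi$ of two generators, with $\phi$ smooth. Split $F$ and $\psi$ finely. By \eqref{eq:support}, in each non-zero term $G$ is allowed on $\supp\psi+\Sp F$. Such a term lies in $\cA$ by \eqref{eq:expand} and (V1). Similarly, $\bar\psi\bar F(0)$ is a finite sum of terms $\bar\psi\bar F_j(0)\phi_j$, with $F_j$ a piece of $F$ and $\bar F_j$ allowed on $\supp\phi_j$. Thus $\cA\in\fA$. Allowed functions are valid for $\cA$, and we now determine all the valid ones.

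\emph{Points $s\notin\tU$.} For $a\in\cA$, the vector $\hat a(s)$ lies in the closed span $\mathcal L_s\subset L^2(\mu)$ of the $\chi_\lambda$ with $s\in O_\lambda$. Hence $\chi_\lambda\in V_s$ exactly when $s\in O_\lambda$. Moreover $\pi_s(C_0(U))$ annihilates $\mathcal L_s$. By \eqref{eq:support} it follows that
\begin{equation}\label{eq:noentry}
(s+\Sp F)\cap\tU=\emptyset\qquad\text{if $F$ is valid at }s\notin\tU .
\end{equation}
By Lemma \ref{lem:local}, boundary points of $\tU$ are therefore inactive. If $\psi$ is supported outside the closure of $U$, then $\cA\psi\subset C(Z)\rtimes_r\Z$. In both situations, every $F$ valid at $s$ lies in $\Fap$.

\emph{Points $s\in\tU$.} Let $F$ be valid at $s$. Applying \eqref{eq:noentry} to conjugates of small pieces of $F$ shows that $s+\Sp F\subset\tU$. We claim that $F$ is a sum of functions allowed at $s$.

After splitting $F$, we may choose $k$ equal to $1$ near $\Sp F$, with support of diameter less than $2\pi$, and a short interval $K\subset\tU$ around $s$ with the following properties. The function $F$ is valid on $K$, and $K+\supp k$ lies in the component of $\tU$ containing some point $t$. Take a real $\psi$ supported in $K$ with $\int\psi^2=1$, and approximate $F(0)\psi$ by sums of generators of $\cA$. Since $F(0)=\E(F(0)\psi\cdot\psi)$, it is a limit of linear combinations of functions $G(0)$, each $G$ being allowed at some $s'\in K$.

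If $k(S)(e^mG)\ne0$, there is $\theta\in\Sp G$ with $\theta+2\pi m\in\supp k$. Then $e^mG\in e^mM(s'+\theta,s')=M(t,s)$. By \eqref{eq:poisson}, $L_k(G(0))\in M(t,s)$. Hence $F=L_k(F(0))\in M(t,s)$, which proves the claim.

By (D4), the spectrum of some $M(t,s)$ has an accumulation point. Products $\bar F_1F_2$ as in Lemma \ref{lem:local} then show that the algebra $M(s,s)$ is full. So the components of $\tU$ are components of the active set, and the steps between them are the allowed ones. By Lemma \ref{lem:gen}, the algebras $R_C$ and the modules attached to $\cA$ agree there with the given ones. Now (D4) and the first case recover $U$, and (D3) recovers $\cR$ on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
Both $\Phi(\fc)\subset\cA$ and $\fc\le\Psi(\cA)$ say that $f\fc(f)\subset\cA$ for all $f$. This is (1). Hence $\Phi$ and $\Psi$ are mutually inverse order isomorphisms between $\fC$ and $\{\cA\mid\cA=\cA^\circ\}$. Each algebra $\cA(\cR,U,M)$ is spanned by products, so Propositions \ref{prop:forward} and \ref{prop:backward} give (2).
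\end{proof}

\section{The main theorem: distal systems}

Throughout this section $X$ is distal and uniquely ergodic, and its measurable eigenfunctions are continuous. We fix $\cA\in\fA$, with its relation $\cR$ and the sets $O_\lambda=\{t\mid\chi_\lambda\in V_t\}$.

\subsection{Towers and spectral synthesis}
A \emph{tower} is a countable transfinite sequence of systems $\Omega_\beta$ in which $\Omega_0$ is a point, $\Omega_{\beta+1}\to\Omega_\beta$ is a compact group extension, and inverse limits are taken at limit ordinals. It may be topological or measurable. Haar measures give an invariant measure on each level, and equivariant conditional expectations $\E_\beta$ onto the levels. These extend to the crossed products.

By Furstenberg's theorem \cite{F63}, $X$ is obtained from $Z$ by isometric extensions and inverse limits. Every isometric extension is a quotient of a group extension \cite{dV}. Taking fibre products, we see that $X$ is a factor, over $Z$, of the top of a topological tower with $\Omega_1=Z$. The measure of the tower projects to $\mu$. Restricting $\E_1$ gives an expectation $\E_Z:\cC\to C(Z)\rtimes_r\Z$ with $\widehat{\E_Zb}(t)=P_Z\hat b(t)$. Here and below, $P_Y$ is the orthogonal projection onto $L^2(Y)$.

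We also use the Furstenberg--Zimmer theory \cite{F77,Zim,Gl} in the following form. Let $Y$ be a measurable factor of $X$.
\begin{enumerate}[(FZ1)]
\item The invariant $L^\infty(Y)$-submodules of $L^2(\mu)$ of finite rank have as closed span $L^2(Y^+)$, for a factor $Y^+$. It is a factor, over $Y$, of an ergodic compact group extension of $Y$.
\item If $f\perp L^2(Y^+)$ and $g\in L^\infty(\mu)$, then $\|P_Y(g\,T^nf)\|\to0$ in density.
\item Since $X$ is distal, $Y^+=Y$ only if $Y=X$.
\end{enumerate}

\begin{lemma}[Synthesis]\label{lem:synthesis}
Let $\Omega$ be a factor of the top of a tower, with the image measure. Consider either of the following settings.
\begin{enumerate}[(i)]
\item The tower is topological, $\cB=C(\Omega)\rtimes_r\Z$, and $\pi$ is any representation.
\item The tower is measurable, $\mathcal K$ is a separable Hilbert space, $\cB$ is the $C^*$-crossed product $(L^\infty(\Omega)\mathbin{\bar\otimes}B(\mathcal K))\rtimes_r\Z$, and $\pi=\pi_t\otimes\mathrm{id}$ acts on $L^2(\Omega)\otimes\mathcal K$.
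\end{enumerate}
Let $\E_0$ denote integration over $\Omega$. If $b\in\cB$ and $\pi(\E_0(b^*b))\xi=0$, then $\pi(b)\xi=0$.
\end{lemma}
\begin{proof}
After enlarging the representation, we may assume that $\Omega$ is the top of the tower. We prove the claim for $b$ in the algebra $\cB_\beta$ of level $\beta$, by induction. It is trivial for $\beta=0$.

Let $b\in\cB_{\beta+1}$ and let $K$ be the group of the extension. The element $c=\E_\beta(b^*b)^{1/2}\in\cB_\beta$ satisfies the hypothesis, so
$$\int_K\|\pi(g\cdot b)\xi\|^2\,dg=\|\pi(c)\xi\|^2=0 .$$
The integrand is continuous in both settings, as one checks on finite sums $\sum f_lu^l$. Hence $\pi(b)\xi=0$.

Let $\beta$ be a limit ordinal and $b\in\cB_\beta$. For $\beta'<\beta$, the Schwarz inequality shows that $\E_{\beta'}b$ satisfies the hypothesis. Finally $\pi(\E_{\beta'}b)\to\pi(b)$, in norm in setting (i), and strongly in setting (ii) by martingale convergence.
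\end{proof}

\subsection{Extraction of the equicontinuous part}

\begin{lemma}\label{lem:kron}
Let $a\in\cA$. Then $\E_Za\in\cA^\circ$, and $\hat a(t)\perp\chi_\lambda$ whenever $t\notin O_\lambda$.
\end{lemma}
\begin{proof}
By unique ergodicity, $\frac1N\sum_{n<N}e^{-in\lambda}T^nf\to\langle f,\chi_\lambda\rangle\chi_\lambda$ uniformly for $f\in C(X)$. Hence
$$\frac1N\sum_{n<N}e^{-in\lambda}u^nau^{-n}\longrightarrow\chi_\lambda\eta_\lambda\in\cA,\qquad\eta_\lambda(t)=\langle\hat a(t),\chi_\lambda\rangle .$$
This gives the second claim. The elements $\chi_\lambda\eta_\lambda$ are the spectral components of $\E_Za$ for the translation action of the compact group $Z$. So $\E_Za$ lies in their closed span.
\end{proof}

\subsection{Regular points}
Call $s\in S^1$ \emph{regular} if there are an open arc $J\ni s$ and $\delta>0$ such that
\begin{enumerate}[(R1)]
\item if $|\lambda|<\delta$ and $O_\lambda$ meets $J$, then $J\subset O_\lambda$;
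\item the set $\{\lambda\mid J\subset O_\lambda\}$ is dense in $(-\delta,\delta)$.
\end{enumerate}
Let $W$ be the open set of regular points.

\begin{prop}\label{prop:corner}
We have $C_0(W)\cA\, C_0(W)\subset\cA^\circ$.
\end{prop}
\begin{proof}
It suffices to treat $y=\phi a\psi\ne0$, where $a\in\cA$ and $\phi,\psi$ are compactly supported in arcs $I,J$ as in the definition of regularity. Choose $s\in J$ with $\hat y(s)\ne0$. If $I\subset O_\lambda$, then $y^*\chi_\lambda y\in\cA$, and \eqref{eq:hat} gives
$$\langle\widehat{y^*\chi_\lambda y}(s),\chi_\lambda\rangle=\langle\hat y(s),\hat y(s+\lambda)\rangle .$$
For small $\lambda$ this is non-zero. Then $s\in O_\lambda$ by Lemma \ref{lem:kron}, and $J\subset O_\lambda$ by (R1).

By (R2), the $\lambda$ with $I\cup J\subset O_\lambda$ are therefore dense near $0$. For small $\lambda$ of this kind, $\psi\chi_\lambda=\chi_\lambda\gamma_\lambda(\psi)\in\cA$, and likewise $\bar\phi\chi_\lambda\in\cA$. Hence
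$$\gamma_\lambda(y)=\chi_\lambda^*y\chi_\lambda=(\bar\phi\chi_\lambda)^*a(\psi\chi_\lambda)\in\cA .$$
By continuity $\gamma_\tau(y)\in\cA$ for all small $\tau$, and Lemma \ref{lem:basic} applies.
\end{proof}

The next lemma is where connectedness enters.

\begin{lemma}\label{lem:gap}
Suppose that for all $t,t'$ in some neighbourhood of $s$, the set $\{\lambda\mid t,t'\in O_\lambda\}$ accumulates at $0$ from both sides. Then $s$ is regular.
\end{lemma}
\begin{proof}
Let the neighbourhood contain the arc $(s-2\delta,s+2\delta)$, and put $J=(s-\delta,s+\delta)$. Suppose that $|\lambda|<\delta$ and that $O_\lambda$ meets $J$ without containing it. Then a component of $O_\lambda\cap J$ has an endpoint $t\in J\setminus O_\lambda$. Choose a small $\lambda'$ of the appropriate sign, such that $t+\lambda'\in O_\lambda$ and $t,t+\lambda\in O_{\lambda'}$. In the relation $\cR$ we get
$$t\sim t+\lambda'\sim t+\lambda'+\lambda\sim t+\lambda ,$$
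contradicting $t\notin O_\lambda$. This proves (R1).

The set $\{\lambda\in(-\delta,\delta)\mid J\subset O_\lambda\}$ now accumulates at $0$ from both sides. By transitivity and (R1), it contains the sum of two of its elements whenever that sum lies in $(-\delta,\delta)$. This gives (R2).
\end{proof}

\subsection{Compact extensions produce small eigenvalues}

\begin{lemma}\label{lem:small}
Let $f\in C(X)$ be orthogonal to $L^2(Z)$. Let $f_1\ne0$ be its projection onto an invariant $L^\infty(Z)$-module of rank $d$. For every $r\in(0,\pi)$ and each choice of sign there is $n\in\Z$ with
$$\sum_{0<\pm\lambda<r}|\langle\bar f\,T^nf,\chi_\lambda\rangle|^2>\frac{\|f_1\|_2^4}{4d^2}.$$
\end{lemma}
\begin{proof}
We work on the relatively independent product $X\times_ZX$, with $T_2=T\times T$. If $e_1,\dots,e_d$ is an orthonormal basis of the module over $Z$, then $H=\sum e_i\otimes\bar e_i$ is $T_2$-invariant, and $\|\chi_\lambda H\|^2=d$ for all $\lambda$. Put $h_n=P_Z(\bar f\,T^nf)$ and $g_j=T^jf\otimes\bar f$. Then
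$$\langle T^jh_n,h_n\rangle=\langle T_2^ng_j,g_j\rangle,\qquad \langle g_j,\chi_\lambda H\rangle=\langle P_Z(\bar f_1T^jf_1),\chi_\lambda\rangle .$$
Note that $P_Z|f_1|^2\le P_Z|f|^2$ is bounded, so that $P_Z(\bar f_1T^jf_1)$ and $g=f_1\otimes\bar f_1$ are square integrable.

Let $k(\theta)=\max(0,1-|\theta|/r)=\sum_jk_je^{ij\theta}$ on $S^1$. Then $k_j\ge0$ and $\sum k_j=1$. Put
$$w(n)=\sum_\lambda k(\lambda)|\langle h_n,\chi_\lambda\rangle|^2=\sum_jk_j\langle T_2^ng_j,g_j\rangle .$$
For a finite set $A\subset\Lambda$, let
$$\kappa(n)=|A|^{-1}\Big|\sum_{\lambda\in A}e^{in\lambda}\Big|^2=\sum_\lambda\kappa_\lambda e^{-in\lambda}.$$
This sequence is non-negative and bounded, and has mean $1$. Also $0\le\kappa_\lambda\le1$, and $\kappa_\lambda\to1$ along a F\o lner sequence of sets $A$.

Since $\chi_\lambda H$ is an eigenfunction of $T_2$ with eigenvalue $e^{i\lambda}$, the mean ergodic theorem gives
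$$\lim_N\frac1N\sum_{n<N}\kappa(n)w(n)\ \ge\ \frac1d\sum_jk_j\sum_\lambda\kappa_\lambda|\langle g_j,\chi_\lambda H\rangle|^2 .$$
Along the F\o lner sequence, the right side tends to
$$\frac1d\sum_jk_j\|P_Z(\bar f_1T^jf_1)\|^2=\frac1d\langle k(T_2)g,g\rangle\ \ge\ \frac{|\langle g,H\rangle|^2}{d^2}=\frac{\|f_1\|_2^4}{d^2}.$$

The term $\lambda=0$ of $w(n)$ is $|\langle T^nf,f\rangle|^2$. It tends to $0$ in density, because $f$ is orthogonal to all measurable eigenfunctions. So for some $n$ the sum over $0<|\lambda|<r$ exceeds $\|f_1\|_2^4/2d^2$. This gives the claim for one sign. Replacing $n$ by $-n$ gives the other, since $\bar f\,T^{-n}f=T^{-n}\overline{(\bar f\,T^nf)}$.
\end{proof}

\begin{prop}\label{prop:level2}
Let $s\notin W$, and let $a\in\cA$ satisfy $\E_Za=0$. Then $\hat a(s)\perp L^2(Z^+)$.
\end{prop}
\begin{proof}
We may assume $\|a\|\le1$. Suppose that $\hat a(s)$ has a projection of norm $v>0$ onto an invariant $L^\infty(Z)$-module of rank $d$. Put $c=v^4/64d^2$, and choose $\eps<v/2$ with $9\eps^2<c/2$.

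Let $a'=\sum f_lu^l$ be a Fej\'er mean of $a$ with $\|a-a'\|<\eps$, and put $f=\widehat{a'}(s)\in C(X)$. Then $f\perp L^2(Z)$. By Lemma \ref{lem:small}, for each $r$ and each sign there is $n$ such that the weights $|\langle\bar f\,T^nf,\chi_\lambda\rangle|^2$, with $0<\pm\lambda<r$, add up to more than $c$.

Put $b_n=a^*u^nau^{-n}\in\cA$, and define $b_n'$ in the same way from $a'$. Then $\|b_n-b_n'\|\le2\eps$ and
$$\widehat{b_n'}(t)=\sum_le^{-ilt}\,T^{-l}\big(\bar f_l\,T^n\widehat{a'}(t)\big).$$
Let $\Pi_r$ be the projection onto the closed span of the $\chi_\lambda$ with $|\lambda|<r$. Since $\|T^{-l}\Pi_r-\Pi_r\|\le|l|r$, there are a neighbourhood $I$ of $s$ and $r_0>0$ such that
$$\|\Pi_r(\hat b_n(t)-\bar f\,T^nf)\|<3\eps\qquad\text{for all }t\in I,\ r<r_0,\ n\in\Z .$$
By Lemma \ref{lem:kron}, for each $t\in I$ the $\lambda$ with $|\lambda|<r$ and $t\notin O_\lambda$ have total weight less than $c/2$. So for any $t,t'\in I$, any $r<r_0$ and either sign, some $\lambda$ with $0<\pm\lambda<r$ satisfies $t,t'\in O_\lambda$. By Lemma \ref{lem:gap}, $s$ is regular, a contradiction.
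\end{proof}

\subsection{Descent along the tower}

\begin{lemma}\label{lem:descent}
Let $Y$ be a measurable factor of $X$, and let $a\in\cC$, $s\in S^1$ and $f=\hat a(s)$. If $\|P_Y\pi_s(a)^*T^nf\|\to0$ in density, then $f\perp L^2(Y^+)$.
\end{lemma}
\begin{proof}
Let $a^+\in L^\infty(Y^+)\rtimes_r\Z$ be the conditional expectation of $a$, and put $f^+=P_{Y^+}f=\pi_s(a^+)1$. By (FZ2) applied to $f-f^+$, and approximation of $a$ by finite sums, $\|P_Y\pi_s(a^+)^*T^nf^+\|\to0$ in density.

By (FZ1), $Y^+$ is a factor of an ergodic extension $\Omega$ of $Y$ by a compact group $K$. We regard $a^+$ and $f^+$ as living on $\Omega$. Pulling this extension back to the tower above $X$ shows that $\Omega$ is a factor of the top of a measurable tower.

For a function $h$ on $\Omega$, put $(\Delta h)(\omega,g)=h(\omega g)$ on $\Omega\times K$. The map $\Delta$ intertwines $T$ with $T\times\mathrm{id}$. It therefore induces a homomorphism from $L^\infty(\Omega)\rtimes_r\Z$ into the algebra $\cB$ of Lemma \ref{lem:synthesis}(ii), with $\mathcal K=L^2(K)$. Let $p\in B(\mathcal K)$ be the projection onto the constants. Put $b=p\,\Delta(a^+)^*\in\cB$, $\xi=\Delta f^+$ and $\pi=\pi_s\otimes\mathrm{id}$. Since $P_Y$ is integration over $K$,
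\begin{equation}\label{eq:row}
\pi(b)\,T^n\xi=\big(P_Y\pi_s(a^+)^*T^nf^+\big)\otimes1 .
\end{equation}
By ergodicity of $\Omega$, the averages of $T^{-n}\pi(b^*b)T^n$ converge weakly to $\pi(\E_0(b^*b))$. Hence $\pi(\E_0(b^*b))\xi=0$, and Lemma \ref{lem:synthesis} gives $\pi(b)\xi=0$. Taking $n=0$ in \eqref{eq:row}, we conclude that
$$\|f^+\|^2=\langle P_Y\pi_s(a^+)^*f^+,1\rangle=0.\qedhere$$
\end{proof}

\begin{prop}\label{prop:vanish}
Let $s\notin W$, and let $a\in\cA$ satisfy $\E_Za=0$. Then $\hat a(s)=0$.
\end{prop}
\begin{proof}
Put $N=\{\hat a(s)\mid a\in\cA,\ \E_Za=0\}$. By Zorn's lemma there is a maximal measurable factor $Y$ above $Z$ with $N\perp L^2(Y)$. For $b\in\cA$ we have $b-\E_Zb\in\cA$ by Lemma \ref{lem:kron}. Hence $P_Y\hat b(s)=P_Z\hat b(s)$.

Let $f=\hat a(s)\in N$. Taking $b=a^*u^nau^{-n}$, we get
$$P_Y\pi_s(a)^*T^nf=P_Z\pi_s(a)^*T^nf .$$
The right side tends to $0$ in density, by Proposition \ref{prop:level2} and (FZ2). So $f\perp L^2(Y^+)$ by Lemma \ref{lem:descent}. Maximality gives $Y^+=Y$. By (FZ3), $Y=X$ and $N=0$.
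\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3) and (4)]
Let $a\in\cA$ and $b=a-\E_Za\in\cA$. By Proposition \ref{prop:vanish} and \eqref{eq:hat}, both $\E_\mu(b^*b)$ and $\E_\mu(bb^*)$ lie in $C_0(W)$. By Lemma \ref{lem:synthesis}(i), every state of $\cC$ that vanishes on $C_0(W)$ vanishes on $b^*b$ and on $bb^*$.

A closed left ideal is the intersection of the left kernels of the states that annihilate it \cite[\S3.10]{Ped}. Hence $b$ and $b^*$ lie in $\overline{\cC\,C_0(W)}$, and $\phi_nb\phi_n\to b$ for an approximate unit $(\phi_n)$ of $C_0(W)$. By Proposition \ref{prop:corner}, $b\in\cA^\circ$. By Lemma \ref{lem:kron}, $a\in\cA^\circ$.

This proves sufficiency in (3), and (4) follows from it and (2). Necessity is Proposition \ref{prop:necessary} below.
\end{proof}

\section{Structural results about subalgebras}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
Write $\cA=\cA(\cR,U,M)$. If $U=\emptyset$, then $\cA\subset C(Z)\rtimes_r\Z$. If $U=S^1$, then $M$ is constant and its value is an invariant $C^*$-algebra. Evaluation at $0$ maps it onto $C(Y)$ for some factor $Y$, and $\cA=C(Y)\rtimes_r\Z$.

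In the remaining case choose $s\notin U$. As in the proof of Proposition \ref{prop:backward}, $C_0(U)\ne0$ acts as zero on the non-zero $\cA$-invariant subspace $\overline{\pi_s(\cA)1}\subset\mathcal L_s$. So $\cA$ is not simple.
\end{proof}

\begin{example}
Let $Y$ be a non-equicontinuous factor of $X$, and let $U\subset S^1$ be open. The algebra
$$\cD+\overline{C_0(U)\,(C(Y)\rtimes_r\Z)\,C_0(U)}$$
combines a factor with an ideal of $\cD$. For it, every $M(t,s)$ is the algebra of $C(Y)$-valued elements of $\cF$, and in particular contains $e$.

Other factors of the suspension give algebras of a different kind. Suppose that $X$ is not equicontinuous and that $T$ is the time-one map of a flow $(T_r)$, for instance a Heisenberg nilflow. Put
$$N=\{r\mapsto f\circ T_r\mid f\in C(X)\}\subset\cF,\qquad U=S^1\setminus\{0\}.$$
Set $M(t,s)=e^{m-n}N$ for $t\in(2\pi m,2\pi(m+1))$ and $s\in(2\pi n,2\pi(n+1))$. Define $\cR$ on $U$ by (D3), and let $\{0\}$ be a class. This is a datum, and $e\notin M(s,s)$.
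\end{example}

\section{Systems which are not perfect}

We now prove Theorem \ref{thm:obstruction}.

\begin{prop}\label{prop:necessary}
A perfect minimal system is uniquely ergodic, and its measurable eigenfunctions are continuous.
\end{prop}
\begin{proof}
Let $\mu$ be ergodic, so that $\pi_0$ is irreducible. For an invariant measure $\nu$, let $\omega_\nu$ be the state $b\mapsto\E_\nu(b)(0)$. Then $\omega_\mu$ is pure.

Let $\cA$ consist of the $b$ such that $\pi_0(b)$ commutes with the projection onto the constants. Then $V_0=\C$. By Lemma \ref{lem:basic}, $\omega_\nu=\omega_\mu$ on $\cA^\circ=\cA$. Every positive $b$ with $\omega_\mu(b)=0$ lies in $\cA$, so $\omega_\nu(b)=0$ for all such $b$. A pure state is determined by its left kernel, and therefore $\nu=\mu$.

Now suppose that $\chi$ is a measurable eigenfunction of norm $1$ with no continuous version. Let $\cA$ consist of the $b$ such that $\pi_0(b)$ commutes with the projection onto $\C1+\C\chi$. Again $\cA\in\fA$ and $V_0=\C$. So $\hat b(0)$ is constant for all $b\in\cA^\circ$. By Kadison's transitivity theorem, there is a self-adjoint $b$ such that $\pi_0(b)$ exchanges $1$ and $\chi$. Then $b\in\cA\setminus\cA^\circ$.
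\end{proof}

If $\cA\subset C(Y)\rtimes_r\Z$ and $0\ne f\eta\in\cA$, then $f\in C(Y)$. So factors of perfect systems are perfect, and it remains to prove the following.

\begin{prop}
A non-trivial weakly mixing minimal system is not perfect.
\end{prop}
\begin{proof}
Suppose that it is perfect. By Proposition \ref{prop:necessary}, it has no non-constant measurable eigenfunctions. So the maximal spectral type $\sigma$ of $T$ on $L^2(\mu)\ominus\C$ is a continuous probability measure. Fix a real $f\in C(X)$ with $\mu(f)=0$ and $\max f>1$.

\emph{Step 1. There are a closed set $Q\subset S^1$ with $\sigma(Q-t)=0$ for all $t$, and a state $\omega$ that vanishes on $C_0(S^1\setminus Q)$ and has $\omega(f)\ge1$.}

We use a Riesz product construction. For $x\in X$, represent $\cC$ on $L^2(S^1)$ by letting $\cD$ act by multiplication and letting $g\in C(X)$ multiply $e^{imt}$ by $g(T^{-m}x)$. For a vector $p=\sum p_me^{imt}$, the corresponding functional takes at $f$ the value $h_p(x)=\sum|p_m|^2f(T^{-m}x)$.

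We construct decreasing closed sets $Q_j$ with $\sup_t\sigma(Q_j-t)\le1/j$, each supporting a smooth unit vector $p$ with $\max h_p>1$. Start with $Q_1=S^1$ and $p=1$. Given $Q_{j-1}$ and $p$, choose $\eta>0$ such that $O=\{h_p>1+\eta\}$ is non-empty. Choose a smooth unit vector $q$, and a smooth $\phi\ge0$ equal to $1$ on $\supp q$, with $\int\phi<1/2j$.

Put $p^{[n]}(t)=p(t)q(nt)$. Approximating $p$ and $q$ uniformly by trigonometric polynomials, we see that as $n\to\infty$
$$\|p^{[n]}\|_2\to1,\qquad \Big\|h_{p^{[n]}}-\sum_l|q_l|^2\,T^{-ln}h_p\Big\|_\infty\to0 .$$
For every $L$, the integers $n>0$ with $\bigcap_{|l|\le L}T^{ln}O\ne\emptyset$ have positive lower density, by Furstenberg's multiple recurrence theorem \cite{F77}. If $L$ is large, then for all large such $n$ the normalization $p'$ of $p^{[n]}$ satisfies $\max h_{p'}>1$. By Wiener's lemma,
$$\sup_t\Big|\int\phi(n(\theta+t))\,d\sigma(\theta)-\int\phi\Big|\le\sum_{l\ne0}|\phi_l|\,|\hat\sigma(ln)|\to0\quad\text{in density}.$$
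So for a suitable $n$ we can take the vector $p'$ and the set $Q_j=Q_{j-1}\cap\{t\mid nt\in\supp q\}$. Now let $Q=\bigcap Q_j$, and let $\omega$ be a weak$^*$ limit point of the resulting vector states.

\emph{Step 2. The states $\nu\circ\E_\mu$, with $\nu$ a probability measure on $Q$, form a weak$^*$ closed face of the state space.}

The set is compact and convex. The state $\nu\circ\E_\mu$ is given by the vector $1$ in $\int^\oplus\pi_t\,d\nu(t)$. A state dominated by a multiple of it is given by a vector $\zeta=y1$, with $y$ in the commutant. So $C_0(S^1\setminus Q)$ annihilates $\zeta$. For $\nu$-almost every $t$, the spectral measure of $\zeta(t)$ under $T$ is then carried by $Q-t$. Since $\sigma(Q-t)=0$, the function $\zeta(t)$ is constant, and the state belongs to our set.

\emph{Step 3.} By the theorem of Effros and Prosser \cite[\S3.10]{Ped}, a weak$^*$ closed face consists of all the states that annihilate some closed left ideal. The state $\omega$ is not in our face, because $\omega(f)\ne0$. So there is $b\ge0$ with $\E_\mu(b)|_Q=0$ and $\omega(b)>0$.

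Let $\cA$ consist of the $a$ such that $\pi_t(a)$ commutes with the projection onto the constants for every $t\in Q$. Then $\cA\in\fA$ and $b\in\cA$. If a product $g\eta$ lies in $\cA$, then either $g$ is constant or $\eta|_Q=0$. By Lemma \ref{lem:basic}, $\omega=\omega\circ\E_\mu$ on $\cA^\circ$. But $\omega(\E_\mu b)=0<\omega(b)$, so $b\notin\cA^\circ$.
\end{proof}

\begin{thebibliography}{BEFPR}

\bibitem[AGG1]{AGG} T. Amrutam, E. Glasner and Y. Glasner, \emph{Non-Abelian factors for actions of $\Z$ and other non-$C^*$-simple groups}, J. Funct. Anal. \textbf{287} (2024), no. 2, 110456.

\bibitem[AGG2]{AGG2} T. Amrutam, E. Glasner and Y. Glasner, \emph{Crossed products of dynamical systems; rigidity vs. strong proximality}, arXiv:2404.09803.

\bibitem[Arv]{Arv} W. Arveson, \emph{On groups of automorphisms of operator algebras}, J. Funct. Anal. \textbf{15} (1974), 217--243.

\bibitem[BEFPR]{BEFPR} J. H. Brown, R. Exel, A. H. Fuller, D. R. Pitts and S. A. Reznikoff, \emph{Intermediate $C^*$-algebras of Cartan embeddings}, Proc. Amer. Math. Soc. Ser. B \textbf{8} (2021), 27--41.

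\bibitem[CF]{CF} I. Chifan and Z. Flood, \emph{Intermediate subalgebras of cross-product von Neumann algebras arising from weakly compact actions}, arXiv:2610.33320.

\bibitem[dV]{dV} J. de Vries, \emph{Elements of topological dynamics}, Kluwer, 1993.

\bibitem[Fu1]{F61} H. Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. \textbf{83} (1961), 573--601.

\bibitem[Fu2]{F63} H. Furstenberg, \emph{The structure of distal flows}, Amer. J. Math. \textbf{85} (1963), 477--515.

\bibitem[Fu3]{F77} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem[Gl]{Gl} E. Glasner, \emph{Ergodic theory via joinings}, Math. Surveys Monogr. 101, Amer. Math. Soc., 2003.

\bibitem[GHSY]{GHSY} E. Glasner, W. Huang, S. Shao and X. Ye, \emph{Regionally proximal relation of order $d$ along arithmetic progressions and nilsystems}, arXiv:1911.04691.

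\bibitem[HK]{HK} B. Host and B. Kra, \emph{Nilpotent structures in ergodic theory}, Math. Surveys Monogr. 236, Amer. Math. Soc., 2018.

\bibitem[KU]{KU} M. Kennedy and D. Ursu, \emph{Intermediate subalgebras for reduced crossed products of discrete groups}, arXiv:2406.01546.

\bibitem[Ped]{Ped} G. K. Pedersen, \emph{$C^*$-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem[Suz]{Suz} Y. Suzuki, \emph{Complete descriptions of intermediate operator algebras by intermediate extensions of dynamical systems}, Comm. Math. Phys. \textbf{375} (2020), 1273--1297.

\bibitem[Zim]{Zim} R. J. Zimmer, \emph{Extensions of ergodic group actions} and \emph{Ergodic actions with generalized discrete spectrum}, Illinois J. Math. \textbf{20} (1976), 373--409 and 555--588.

\end{thebibliography}
\end{document}
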